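\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\sSAT}{\#\mathsf{SAT}}
\newcommand{\CNF}{\mathsf{CNF}}
\newcommand{\twoCNF}{2\text{-}\mathsf{CNF}}
\newcommand{\DNNF}{\mathsf{DNNF}}
\newcommand{\decDNNF}{\mathsf{dec}\text{-}\mathsf{DNNF}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\nd}{\mathbf{nd}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Exhaustive DPLL is almost as powerful as unrestricted $\DNNF$\\ on $\twoCNF$ formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Practical model counters and the dynamic programming algorithms for $\sSAT$ all build circuits in Decomposable Negation Normal Form ($\DNNF$). We prove that on $\twoCNF$ formulas, no way of building such a circuit is exponentially better than exhaustive DPLL. For every $\varepsilon>0$ there is a constant $c$ such that, if a $\twoCNF$ on $n$ variables has a $\DNNF$ of size $2^\sigma\geq n$, then one fixed DPLL algorithm compiles it into a decision $\DNNF$ in time $2^{cn^\varepsilon\sigma^c}$. The algorithm sees only the formula and uses no cache. The $\DNNF$ it competes with may be nondeterministic, unstructured and hard to find. By inclusion--exclusion, the same algorithm solves $\sSAT$ on every $\CNF$ whose clause indicator function has a small $\DNNF$. The core of the proof is a lower bound, valid for every graph, on the $\DNNF$ size of the independent sets in terms of neighbor-depth. It also shows that branching simulates all pure dynamic programming algorithms for maximum weight independent set with the same loss.
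\end{abstract}

\section{Introduction}

Exact algorithms for $\sSAT$ can be compared through the circuits they leave behind. A run of exhaustive DPLL is a decision $\DNNF$, or $\decDNNF$~\cite{HuangD07}. Dynamic programming along a branch decomposition, in the general form of S{\ae}ther, Telle and Vatshelle~\cite{STV15}, produces a structured deterministic $\DNNF$~\cite{BovaCMS15}. Capelli~\cite{Capelli17} used this view to show that DPLL can be exponentially faster than dynamic programming. He asked whether, conversely, DPLL can handle the classes that are tractable by dynamic programming. His motivation was the prospect of a single algorithm for all the known tractable structural restrictions.

That prospect raises a broader question. New width measures keep being found, each with its own algorithm, and most of these algorithms end up writing a $\DNNF$. Is there one algorithm that succeeds \emph{whenever a small $\DNNF$ exists}? Such an algorithm would cover the decompositions that have not been invented yet. It would have to overcome two obstacles. A $\DNNF$ may be nondeterministic, in which case it does not support exact counting. It may also split the variables differently for different models, in which case there is no decomposition to look for.

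\paragraph{Contributions.} We give such an algorithm for $\twoCNF$ formulas, at the price of a subpolynomial loss in the exponent. The algorithm is exhaustive DPLL.

\begin{theorem}\label{thm:main}
There are a constant $c$ and a deterministic algorithm that compiles every $\twoCNF$ $F$ into an equivalent $\decDNNF$, with the following guarantee. If $F$ has $n$ variables and a $\DNNF$ of size at most $2^\sigma$, where $\sigma\geq\max(2,\log_2 n)$, then for every integer $d\geq1$ the running time is at most
\[
\exp\Big(\big(2^{d^2}\sigma\big)^{cd}\,n^{5/d}\Big).
\]
The output is the trace of a run of exhaustive DPLL without caching.
\end{theorem}

In particular, a class of $\twoCNF$ formulas has $\DNNF$ of size $2^{n^{o(1)}}$ if and only if this algorithm counts its models in time $2^{n^{o(1)}}$. On this scale, nothing is gained from nondeterminism, from caching, or from being handed a decomposition. One graph parameter, the \emph{neighbor-depth} of Bergougnoux, Korhonen and Razgon~\cite{BKR23}, determines which classes can be compiled (Corollary~\ref{cor:equiv}).

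The theorem has a consequence for clauses of any width. The \emph{clause indicator function} of a $\CNF$ records an assignment together with the clauses it falsifies. If this function has a $\DNNF$ of size $2^\sigma$, then the same algorithm, run on an auxiliary $\twoCNF$ with signed weights, solves $\sSAT$ within the same bound (Theorem~\ref{thm:sat}). The hypothesis holds for the formulas handled in~\cite{STV15}, but it makes no reference to a width measure.

\paragraph{Methodology.} We attach a conflict graph to a $\twoCNF$ and show that DPLL takes time $n^{O(k)}$, where $k$ is the neighbor-depth of this graph. The main work is the converse bound: large neighbor-depth rules out every small $\DNNF$.

A small $\DNNF$ yields a small family of vertex sets such that every independent set avoids a balanced separator from the family. If the neighbor-depth is large, we can add many vertices to an independent set, one after the other, while a large connected part of the graph survives. We draw each vertex from a distribution whose support is adjacent to the surviving paths through some region. The separators avoided so far then have little weight under these distributions. This prevents the paths through the region from spreading out, and by duality it supplies further distributions in a much smaller region. After $d$ repetitions the region is empty, although a path still has to cross it.

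\paragraph{Related work.} Lower bounds that hold for each individual formula were known under sparsity assumptions. Amarilli, Capelli, Monet and Senellart~\cite{ACMS20} bound the $\DNNF$ size of a monotone $\CNF$ of bounded arity and degree in terms of its treewidth. The work closest to ours is by Korhonen~\cite{Korhonen21}. He shows that treewidth characterizes the size of tropical circuits for independent set on graphs of bounded degree and on graphs excluding a minor, and deduces that near-optimal circuits can be found on these graphs. His bounds are polynomially tight, but treewidth says nothing about dense graphs.

Bergougnoux, Korhonen and Razgon~\cite{BKR23} show that neighbor-depth characterizes branching algorithms such as that of Gartland and Lokshtanov~\cite{GL20}, and that it is $O(k\log^2n)$ on graphs of sim-width $k$. Together with the rectangle argument of~\cite{Capelli17}, this gives a quasi-polynomial simulation of \emph{structured} $\DNNF$ for monotone $\twoCNF$ formulas. We know of no earlier simulation of unrestricted $\DNNF$, or of tropical circuits, that applies to all graphs. Some restriction on the function is necessary, since there are DNF formulas that need exponential $\decDNNF$~\cite{BeameLRS13}.

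We borrow several tools. Extracting separators from a circuit and hitting them with an independent set is the method of~\cite{Korhonen21}. Sampling paths from the dual of a fractional separator is used by Chudnovsky et al.~\cite{CAL25,CCAL26}. We also use a potential function in the style of Erd\H{o}s and Selfridge~\cite{ES73}, and ball growing~\cite{LR99}. The search in Section~\ref{sec:comp} follows~\cite{EH89,BKR23}. The reduction of $\sSAT$ to a signed count over a $\twoCNF$ is a form of inclusion--exclusion~\cite{Iwama89,BDGH25}. The new ingredient is the narrowing argument of Sections~\ref{sec:moves} and~\ref{sec:corr}.

\paragraph{Organization of the paper.} Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:comp} gives the algorithm and Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:cons} combines them and draws the consequences for $\sSAT$ and for independent sets. Section~\ref{sec:disc} discusses what remains open.

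\section{Preliminaries}\label{sec:prel}

\subsection{Knowledge compilation}

A $\DNNF$~\cite{Darwiche01} is a circuit of $\wedge$-gates and $\vee$-gates, with literals and constants as inputs, in which the inputs of each $\wedge$-gate mention pairwise disjoint sets of variables. Its size is its number of gates. We write $\var(g)$ for the set of variables below a gate $g$. A $\decDNNF$ is a $\DNNF$ whose $\vee$-gates all have the form $(x\wedge g_1)\vee(\neg x\wedge g_0)$. Weighted model counting on a $\decDNNF$ takes polynomial time, also with negative weights.

A $\DNNF$ is \emph{smooth} if the inputs of each $\vee$-gate mention the same variables and the output mentions all variables. A satisfiable $\DNNF$ of size $s$ on $n$ variables has an equivalent smooth $\DNNF$ of size $O(s^2n)$ with fan-in two and no constants. To obtain it, propagate the constants, split the large gates, and conjoin $x\vee\neg x$ wherever a variable $x$ is missing.

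\subsection{Graphs and neighbor-depth}

Let $G=(V,E)$ be a graph. We identify vertex sets with the subgraphs they induce, and paths with their vertex sets. A single vertex is a path. The closed neighborhood in $G$ of a vertex or a set is written $N[\cdot]$. Every path contains an induced path with the same ends. For a weight function $\mu:V\to\mathbb{R}_{\geq0}$ we put $\mu(U)=\sum_{v\in U}\mu(v)$.

The \emph{neighbor-depth} of $U\subseteq V$ is defined by $\nd(\emptyset)=0$ and
\[
\nd(U)=\max_{H}\ \min_{v\in H}\ \big(1+\nd(H\setminus N[v])\big),
\]
where $H$ ranges over the nonempty connected subsets of $U$. We put $\nd(G)=\nd(V)$. This is an equivalent form of the definition in~\cite{BKR23}, and it is the only form we use. Clearly $\nd$ is monotone under inclusion and $\nd(U)\leq|U|$.

For $k\geq1$, a \emph{$k$-core} is a nonempty connected set $H$ such that $\nd(H\setminus N[v])\geq k-1$ for every $v\in H$. Thus $\nd(U)\geq k$ if and only if $U$ contains a $k$-core. A $k$-core is also a $k'$-core for $1\leq k'\leq k$. If $H$ is a $k$-core with $k\geq2$, then $H\setminus N[v]$ contains a $(k-1)$-core for \emph{every} $v\in H$.

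\subsection{The conflict graph}

A $\twoCNF$ is a $\CNF$ with at most two literals per clause. Let $F$ be a satisfiable $\twoCNF$. The vertices of its \emph{conflict graph} $G_F$ are the literals that are true in at least one model. Two of them are adjacent if no model makes both true. The graph $G_F$ can be computed in polynomial time with a $2$-SAT algorithm. The following fact is classical.

\begin{lemma}\label{lem:helly}
For every independent set $I$ of $G_F$, some model of $F$ satisfies all the literals of $I$.
\end{lemma}
\begin{proof}
For $|I|\leq2$ this is the definition. Otherwise pick three literals of $I$. By induction, for each of them there is a model satisfying the rest of $I$. The coordinatewise majority of these three models satisfies $I$. It also satisfies each clause, since one of its at most two literals is true in two of the three models.
\end{proof}

\section{Compilation of $\twoCNF$ formulas into $\decDNNF$}\label{sec:comp}

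\begin{theorem}\label{thm:alg}
Given a satisfiable $\twoCNF$ $F$ on $n\geq2$ variables, one can construct a $\decDNNF$ for $F$ in time $n^{O(\nd(G_F))}$. It is the trace of a run of exhaustive DPLL without caching.
\end{theorem}

We first add to $F$ all the clauses of width at most two that it implies. Let $X_0$ be the set of variables that take both values in the models of $F$. For $X\subseteq X_0$, let $L(X)$ be the set of literals on $X$, and let $F_X$ be the conjunction of the clauses $\neg a\vee\neg a'$ over the edges $aa'$ of $G_F$ inside $L(X)$. By Lemma~\ref{lem:helly}, $F$ is equivalent to the conjunction of $F_{X_0}$ and the literals true in all models.

For $\ell\in L(X)$, let $X_\ell$ be the set of variables of $X$ that have no literal in $N[\ell]$. Let $u_\ell$ be the conjunction of the literals $\neg a$ for $a\in(N[\ell]\cap L(X))\setminus\{\ell,\neg\ell\}$. These are the literals obtained from $\ell$ by unit propagation.

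\begin{lemma}\label{lem:prop}
We have $F_X\wedge\ell\equiv\ell\wedge u_\ell\wedge F_{X_\ell}$, and this conjunction is decomposable.
\end{lemma}
\begin{proof}
Every model of $F$ that satisfies $\ell$ satisfies $u_\ell$, and there is such a model. So $\ell\wedge u_\ell$ is a consistent assignment of $X\setminus X_\ell$, which gives decomposability. The implication from left to right is clear. For the converse, take a clause $\neg a\vee\neg a'$ of $F_X$ in which $a$ is assigned. If $a$ is false, the clause is satisfied. If $a$ is true, then $F\wedge\ell$ implies $a$, hence $\neg a'$. So $a'$ is adjacent to $\ell$ and is assigned false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The procedure $\Build(X,k)$ either fails or returns a $\decDNNF$ for $F_X$.
\begin{enumerate}
\item If $X$ is empty, return $1$.
\item If $L(X)$ is disconnected in $G_F$, its components have the form $L(X_1),\dots,L(X_p)$, because a variable is adjacent to its negation. Return $\bigwedge_i\Build(X_i,k)$, and fail if one of these calls fails.
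\item Otherwise, fail if $k=0$. If $k>0$, call $\Build(X_\ell,k-1)$ for each $\ell\in L(X)$ until a call returns a circuit $D_1$. Then call $\Build(X_{\neg\ell},k)$ to get $D_0$, and return
\[
\big(\ell\wedge(u_\ell\wedge D_1)\big)\vee\big(\neg\ell\wedge(u_{\neg\ell}\wedge D_0)\big).
\]
Fail if $D_1$ or $D_0$ is not found.
\end{enumerate}
By Lemma~\ref{lem:prop}, any returned circuit is correct, and it is a DPLL trace.

We show by induction on $|X|$ that the call succeeds when $\nd(L(X))\leq k$. By monotonicity this holds for the recursive calls with budget $k$. In case~3, some $\ell$ has $\nd(L(X)\setminus N[\ell])\leq k-1$, and $L(X_\ell)\subseteq L(X)\setminus N[\ell]$. So $D_1$ is found.

Consider a call with budget $k$ together with its descendants of the same budget. At most $n$ of them are in case~3, since each of those removes a variable for good. Every other one is the root or the child of a call in case~3. Each call in case~3 starts at most $2n$ calls with budget $k-1$. The total number of calls is therefore $n^{O(k+1)}$. We run $\Build(X_0,k)$ for $k=1,2,\dots$ until it succeeds.
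\end{proof}

\section{A lower bound for unrestricted $\DNNF$}\label{sec:lb}

The proof uses a $\DNNF$ only through the following object.

\begin{definition}
A \emph{separator system} of a graph $G=(V,E)$ is a family $\calS$ of subsets of $V$ with the following property. For every independent set $I$ and every $Z\subseteq V$ with $|Z|\geq3$, there are a set $W\in\calS$ disjoint from $I$ and a partition $V\setminus W=V_1\uplus V_2$, with no edge between $V_1$ and $V_2$, such that $|V_1\cap Z|\leq\frac23|Z|$ and $|V_2\cap Z|\leq\frac23|Z|$.
\end{definition}

The members of $\calS$ may be arbitrarily large. Only their number matters.

\begin{theorem}\label{thm:lb}
There is a constant $c_0$ such that the following holds. Let $G$ be a graph on $n\geq1$ vertices with a separator system $\calS$, and let $\sigma\geq2$ be an integer with $|\calS|+n\leq e^\sigma$. Then for every integer $d\geq1$,
\[
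\nd(G)\leq\big(2^{d^2}\sigma\big)^{c_0d}\,n^{5/d}.
\]
\end{theorem}

\subsection{From circuits to separators}

\begin{lemma}\label{lem:sep}
If a satisfiable $\twoCNF$ $F$ on $n$ variables has a $\DNNF$ of size $s$, then $G_F$ has a separator system of size $O(s^2n)$.
\end{lemma}
\begin{proof}
Take a smooth $\DNNF$ for $F$ with fan-in two. A \emph{certificate} of a model is a subcircuit of gates satisfied by the model that contains the output, both inputs of each of its $\wedge$-gates, and exactly one input of each of its $\vee$-gates. Each variable labels exactly one leaf of a certificate.

For a gate $g$, let $R_g$ be the set of models with a certificate containing $g$. If two certificates contain $g$, we can exchange their parts below $g$. So combining one member of $R_g$ on $\var(g)$ with another member on the remaining variables gives a model~\cite{BovaCMS16}.

Consider the literals that are true in some member of $R_g$. Let $V_1$ contain those on $\var(g)$, and $V_2$ the others. There is no edge between $V_1$ and $V_2$. Let $W_g$ be the set of remaining vertices of $G_F$. We claim that the sets $W_g$ form a separator system.

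Given $I$ and $Z$, take a certificate of a model satisfying $I$ (Lemma~\ref{lem:helly}). Let the weight of a gate be the number of literals of $Z$ on its variables. The output has weight $|Z|$, and a leaf has weight at most $2\leq\frac23|Z|$. Walk down the certificate, always to a heaviest input, and stop at the first gate $g$ of weight at most $\frac23|Z|$. A step at most halves the weight, so $g$ has weight more than $\frac13|Z|$. Hence both $V_1$ and $V_2$ contain at most $\frac23|Z|$ members of $Z$. The model is in $R_g$, so $I\cap W_g=\emptyset$.
\end{proof}

For the rest of this section we fix $G$, $\calS$, $\sigma$ and $d$ as in Theorem~\ref{thm:lb}. We set
\[
\Delta=d^2,\qquad t=\Delta2^\Delta\sigma,\qquad \Lambda=12\Delta t,\qquad \theta=(4n)^{-1/\Delta},\qquad \kappa=4000\Lambda\sigma/\theta,
\]
\[
r=\lceil n^{1/d}\rceil+1,\qquad M=\lceil200r^2\Lambda\kappa^{2d}\rceil,\qquad b=(dr+1)M.
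\]
We will prove that $\nd(G)<(10\sigma+2)b$. The argument has $d$ phases. Each phase shrinks a region by a factor $r$ and loses a factor $\kappa$, and $b$ bounds the total number of steps.

\begin{lemma}\label{lem:refine}
Let $I$ be an independent set, $Z\subseteq V$ and $K\geq2$. There is a union $W$ of at most $3|Z|/K$ members of $\calS$, all disjoint from $I$, such that every component of $V\setminus W$ contains at most $K$ vertices of $Z$.
\end{lemma}
\begin{proof}
We maintain $W$ and a partition of $Z\setminus W$ into classes such that no component of $V\setminus W$ meets two classes. Initially $W=\emptyset$ and $Z$ is the only class. While some class $Z'$ has more than $K$ vertices, apply the definition to $I$ and $Z'$, add the separator to $W$, and replace $Z'$ by its two sides.

Give a class of size $xK$ the potential $\max(0,3x-1)$. The total starts at most $3|Z|/K$. Suppose a class with $x>1$ is split. If both parts have positive potential, they total at most $3x-2$. Otherwise they total at most $2x-1\leq3x-2$. The other classes can only shrink. So each step lowers the total by at least one.
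\end{proof}

\subsection{Sparse families of paths}

A sequence $P_1,\dots,P_q$ of induced paths is \emph{sparse} if every vertex of $\bigcup_jP_j$ belongs to $N[P_j]$ for at most $\Delta$ indices $j$. The union of the paths may still have large degree.

\begin{lemma}\label{lem:protect}
If $P_1,\dots,P_q$ is sparse, there is an independent set $I\subseteq\bigcup_jP_j$ such that every member of $\calS$ disjoint from $I$ meets fewer than $t$ of the paths.
\end{lemma}
\begin{proof}
Color each path properly with two colors. For each index $j$, toss a fair coin to select one of the two colors. For each pair of distinct indices, toss a fair coin to select a winner. For $v\in P_j$, call $(v,j)$ \emph{accepted} if $v$ has the selected color of $P_j$ and $j$ wins against every $j'\neq j$ with $v\in N[P_{j'}]$. This has probability at least $2^{-\Delta}$.

Let $I$ be the set of vertices that occur in an accepted pair. Suppose that $(v,j)$ and $(v',j')$ are accepted and that $v,v'$ are adjacent. If $j=j'$, then $v$ and $v'$ have different colors, since $P_j$ is induced. If $j\neq j'$, then each of $j,j'$ wins against the other. Both are impossible, so $I$ is independent.

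Let $W\in\calS$ meet at least $t$ paths, and pick $w_j\in W\cap P_j$ for $t$ indices $j$. The event that $(w_j,j)$ is accepted shares a coin with at most $\Delta-1$ of the other events. So at least $t/\Delta$ of the events use pairwise disjoint coins, and
\[
\Pr[W\cap I=\emptyset]\leq\exp(-2^{-\Delta}t/\Delta)=e^{-\sigma}.
\]
As $|\calS|<e^\sigma$, a union bound concludes the proof.
\end{proof}

Let $H\subseteq V$. A distribution on induced paths contained in $H$ is \emph{$\eta$-wide} in $H$ if $\Pr[v\in N[P]]\leq\eta$ for every $v\in H$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item If $\pi$ is $\eta$-wide in $H$ and $q\eta\leq\theta$, then $q$ independent samples from $\pi$ form a sparse sequence with probability at least $3/4$.
\item Let $\Pi$ be a nonempty compact convex set of distributions on induced paths in $H$, none of which is $\eta$-wide in $H$. Then there is a probability distribution $y$ on $H$ such that $\mathbb{E}_{P\sim\pi}\,y(N[P])>\eta$ for every $\pi\in\Pi$.
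\end{enumerate}
\end{lemma}
\begin{proof}
A fixed $v\in H$ lies in $N[P_j]$ for at least $\Delta$ indices with probability at most $(q\eta)^\Delta\leq1/(4n)$, which gives the first item. The second is the minimax theorem for the bilinear function $(\pi,y)\mapsto\mathbb{E}_{P\sim\pi}\,y(N[P])$.
\end{proof}

\subsection{Positions and moves}\label{sec:moves}

Assume towards a contradiction that $\nd(G)\geq(10\sigma+2)b$, and start from a $(10\sigma+2)b$-core. As long as the current $k$-core contains a $(k-b)$-core with fewer than $9/10$ of its vertices, pass to that core. Since $(9/10)^{10\sigma}n<1$, this happens fewer than $10\sigma$ times. We end with a $k_0$-core $H_0$, where $k_0\geq2b$. Put $n_0=|H_0|$, so that $n_0\geq k_0\geq1600$. Call a set \emph{deep} if it is a $(k_0-b)$-core contained in $H_0$. By construction,
\begin{equation}\label{eq:deep}
\text{every deep set is connected and has at least $9n_0/10$ vertices.}
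\end{equation}

A \emph{position} $(H,J,\mu)$ consists of a core $H$, an independent set $J$ with $N[J]\cap H=\emptyset$, and a weight function $\mu$. The initial position is $(H_0,\emptyset,0)$. Let $\calA$ consist of the members of $\calS$ and the sets $N[u]$ for $u\in V$, and define
\[
\Phi(J,\mu)=\sum_{W\in\calA,\ W\cap J=\emptyset}e^{\mu(W)}.
\]
Let $y$ be any probability distribution on $H$. If $v$ is drawn from $y$, the term of $W$ in $\Phi(J\cup\{v\},\mu+y)$ has expectation $(1-y(W))e^{y(W)}\leq1$ times its present value. So some $v\in H$ satisfies $\Phi(J\cup\{v\},\mu+y)\leq\Phi(J,\mu)$. To \emph{play $y$} is to choose such a $v$ and move to $(H',J\cup\{v\},\mu+y)$, where $H'$ is a $(k-1)$-core inside $H\setminus N[v]$ if $H$ was a $k$-core.

We will make at most $b$ moves, so all moves are possible and the current core is always deep. Initially $\Phi\leq e^\sigma$, and $\Phi$ never increases. Hence in every position,
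\begin{equation}\label{eq:light}
\mu(W)\leq\sigma\ \text{ for all $W\in\calS$ disjoint from $J$},\qquad \mu(N[u])\leq\sigma\ \text{ for all $u\in H$}.
\end{equation}

The next lemma says that many paths of a sparse family cannot all be adjacent to much of the weight played so far.

\begin{lemma}\label{lem:key}
Let $(H,J,\mu)$ be a position, and let $\nu\leq\mu$ be a weight function with $\nu(V)=M$. Let $P_1,\dots,P_q$ be a sparse sequence of paths in $H$, with $q\geq1$ and $\nu(N[P_j])\geq T$ for all $j$. Then
\[
T\leq\frac q2+\frac{\Lambda M}{q}.
\]
\end{lemma}
\begin{proof}
Let $I\subseteq H$ be given by Lemma~\ref{lem:protect}. The set $I\cup J$ is independent. Let $Z$ contain one end of each path, and apply Lemma~\ref{lem:refine} to $I\cup J$ and $Z$ with $K=6t$. We get a union $W$ of at most $q/(2t)$ members of $\calS$.

These members avoid $I$, so $W$ meets at most $q/2$ of the paths. Call the other paths \emph{intact}, and let $q'\geq q/2$ be their number. The members also avoid $J$, so $\nu(W)\leq\sigma q/(2t)\leq q/2$ by~\eqref{eq:light}.

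Let $v\notin W$. Every intact path $P_j$ with $v\in N[P_j]$ lies in the component of $v$ in $V\setminus W$. This component has at most $6t$ vertices of $Z$, and each of them lies on at most $\Delta$ paths. So there are at most $6t\Delta$ such paths. Summing $\nu(N[P_j])$ over the intact paths gives
\[
q'T\leq q'\nu(W)+6t\Delta M.
\]
Dividing by $q'$ proves the lemma.
\end{proof}

\subsection{Narrowing a corridor}\label{sec:corr}

A \emph{corridor} on a set $U\subseteq V$ is a triple $(U,A,B)$ with $A,B\subseteq U$. A \emph{crossing} is an induced path contained in $U$ that starts in $A$ and ends in $B$.

\begin{definition}
A corridor is \emph{$\eta$-charged} in a position $(H,J,\mu)$ if
\begin{enumerate}
\item[(i)] every deep subset of $H$ contains a crossing, and
\item[(ii)] there is a weight function $\nu\leq\mu$ with $\nu(V)=M$ such that $\nu(N[P])\geq\eta M$ for every crossing $P\subseteq H$.
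\end{enumerate}
\end{definition}

By (i), a charged corridor is never empty. We first create a charged corridor, and then show that any charged corridor leads to a much smaller one.

\begin{lemma}\label{lem:first}
From the initial position, $M$ moves suffice to reach a position with a $(1/\kappa)$-charged corridor.
\end{lemma}
\begin{proof}
Put $\eta_0=10\sigma/\kappa$. For the current core $H$, let $\Pi$ be the set of distributions on directed induced paths in $H$ under which each ordered pair of ends has probability at most $50/n_0^2$. It is compact and convex, and it is nonempty by~\eqref{eq:deep}.

\smallskip\noindent\emph{No member of $\Pi$ is $\eta_0$-wide.} Suppose one is, and draw $q=4800t$ paths from it. As $q\eta_0=\theta/\Delta\leq\theta$, they are sparse with probability at least $3/4$.

Call $W$ \emph{fine} if it is a union of at most $2400$ members of $\calS$ and each component of $V\setminus W$ has at most $n_0/800$ vertices of $H_0$. Fix a fine $W$. A path avoiding $W$ has both ends in one component, which happens with probability at most $50/800=1/16$. So the probability that at least $q/2$ of the paths avoid $W$ is at most $2^q16^{-q/2}=2^{-q}$. There are at most $e^{2400\sigma}$ fine sets, and $q\geq9600\sigma$. Hence there is a sparse sample in which every fine set meets more than $q/2$ paths.

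Now take $I$ from Lemma~\ref{lem:protect}, and apply Lemma~\ref{lem:refine} with $Z=H_0$ and $K=n_0/800$. This gives a fine set that meets at most $2400t=q/2$ paths, a contradiction.

\smallskip\noindent\emph{The moves.} Lemma~\ref{lem:dual} therefore gives a distribution $y$ on $H$ with $\mathbb{E}_\pi\,y(N[P])>\eta_0$ for all $\pi\in\Pi$. Call an ordered pair \emph{close} for this move if it is joined by a path $P\subseteq H$ with $y(N[P])\leq\eta_0$. Fewer than $n_0^2/50$ pairs are close. Otherwise, picking a close pair uniformly and an induced path witnessing it would give a member of $\Pi$ that violates the choice of $y$. We play $y$, and repeat until $M$ moves have been made.

Let $(H,J,\mu)$ be the position reached, so $\mu(V)=M$. For $u,u'\in H$, let $\dist(u,u')$ be the minimum of $\mu(N[P])$ over the paths $P\subseteq H$ from $u$ to $u'$. This function is symmetric and satisfies the triangle inequality. Put $\delta=M/\kappa$. By~\eqref{eq:light}, $\dist(u,u)\leq\sigma\leq\delta$.

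Fewer than $n_0^2/25$ pairs were close for at least half of the moves. Every other pair of $H$ has $\dist>\eta_0M/2=5\sigma\delta$. Hence a subset of $H$ of diameter at most $5\sigma\delta$ has fewer than $n_0/5$ vertices.

\smallskip\noindent\emph{The corridor.} Start with $Q=H$ and repeat the following while $Q\neq\emptyset$. Pick $u\in Q$ and let $Q_i=\{u'\in Q\mid\dist(u,u')\leq i\delta\}$. Take the least $i\geq1$ with $|Q_{i+1}|\leq2|Q_i|$, declare $Q_i$ a \emph{cluster}, and remove $Q_{i+1}$ from $Q$.

We have $i\leq1+\log_2n$, so a cluster has diameter at most $2i\delta\leq5\sigma\delta$ and fewer than $n_0/5$ vertices. Distinct clusters are at distance more than $\delta$. Together they contain at least $|H|/2\geq9n_0/20$ vertices.

Add clusters to a set $A$ until $|A|>n_0/10$, and let $B$ be the union of the other clusters. Then $|A|\leq3n_0/10$, so $|B|>n_0/10$. By~\eqref{eq:deep}, every deep subset of $H$ is connected and meets both $A$ and $B$. So $(H,A,B)$ satisfies (i). Every crossing has $\mu(N[P])>\delta=M/\kappa$, which is (ii) with $\nu=\mu$.
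\end{proof}

\begin{lemma}\label{lem:narrow}
Let $\kappa^{-d}\leq\eta\leq1$. Suppose that a position reached after at most $b-rM$ moves has an $\eta$-charged corridor on a set $U$. Then at most $rM$ further moves lead to a position with an $(\eta/\kappa)$-charged corridor on a set of at most $|U|/r$ vertices.
\end{lemma}
\begin{proof}
Let $(H,J,\mu)$ be the position, $(U,A,B)$ the corridor, and $\nu$ its weight function. For $u\in U\cap H$, let $g(u)$ be the minimum of $\nu(N[P])$ over the paths $P\subseteq U\cap H$ from $A$ to $u$, or $\infty$ if there is none. The function $g$ stays fixed for the whole proof. By~\eqref{eq:light} and (ii):
\begin{itemize}
\item $g\leq\sigma$ on $A\cap H$, and $g\geq\eta M$ on $B\cap H$;
\item $g(u')\leq g(u)+\sigma$ if $u$ and $u'$ are adjacent;
\item $g(u')\leq g(u)+\nu(N[P])$ if $P\subseteq U\cap H$ is a path from $u$ to $u'$.
\end{itemize}

\smallskip\noindent\emph{Slabs.} Put $h=\eta M/(4r)$, and note that $h\geq4\sigma$. For $1\leq s\leq2r$, the $s$-th \emph{slab} is the corridor given by
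\begin{align*}
U_s&=\{u\in U\cap H\mid(2s-1)h\leq g(u)\leq2sh\},\\
A_s&=\{u\in U_s\mid g(u)\leq(2s-1)h+\sigma\},\\
B_s&=\{u\in U_s\mid g(u)\geq2sh-\sigma\}.
\end{align*}
The sets $U_s$ are disjoint, and there is no edge between two of them since $h>\sigma$. Every crossing $P$ of a slab satisfies
\begin{equation}\label{eq:slab}
\nu(N[P])\geq h-2\sigma\geq\frac{\eta M}{8r}.
\end{equation}

Every crossing $P\subseteq H$ of $(U,A,B)$ contains a crossing of each slab. Indeed, let $u'$ be the first vertex of $P$ with $g(u')\geq2sh-\sigma$. Let $u$ be the successor of the last vertex before $u'$ at which $g<(2s-1)h$. Both exist, because $g$ goes from at most $\sigma$ to at least $4rh$ along $P$. As $g$ changes by at most $\sigma$ along an edge, the subpath from $u$ to $u'$ lies in $U_s$, starts in $A_s$ and ends in $B_s$. So each slab satisfies (i), now and after further moves.

We keep the $r$ smallest slabs. Each has at most $|U|/r$ vertices.

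\smallskip\noindent\emph{Some slab is not wide.} Put $\eta'=\eta/\kappa$. Consider the present position or any later one, with core $H'$. We claim that some kept slab has no distribution on its crossings in $H'$ that is $\eta'$-wide in $H'$.

Suppose that every kept slab has one. Let $q_0=\lceil32\Lambda/\eta\rceil\leq33\Lambda/\eta$. Then $q_0\eta'\leq\theta$, so by Lemma~\ref{lem:dual} each kept slab has a sparse sequence of $q_0$ crossings in $H'$. Different slabs are disjoint and nonadjacent, so all $rq_0$ paths together form a sparse sequence. Lemma~\ref{lem:key} and~\eqref{eq:slab} give
\[
\frac{\eta M}{8r}\leq\frac{rq_0}{2}+\frac{\Lambda M}{rq_0}\leq\frac{33r\Lambda}{2\eta}+\frac{\eta M}{32r}.
\]
Hence $M\leq176r^2\Lambda/\eta^2$. This contradicts the choice of $M$, since $\eta\geq\kappa^{-d}$.

\smallskip\noindent\emph{The moves.} At each step, take a slab given by the claim. It has a crossing in the current core $H'$, because $H'$ is deep. Apply Lemma~\ref{lem:dual} to the set of all distributions on these crossings. We get a distribution $y$ on $H'$ with $y(N[P])>\eta'$ for every crossing $P\subseteq H'$ of the slab. Play $y$ and credit the move to this slab.

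Within $rM$ moves, some slab is credited $M$ times. Let $\nu'$ be the sum of its $M$ distributions. The cores only shrink, so every crossing $P$ of this slab in the final core has $\nu'(N[P])\geq\eta'M$. The slab is therefore $\eta'$-charged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Apply Lemma~\ref{lem:first}, and then Lemma~\ref{lem:narrow} with $\eta=\kappa^{-1},\dots,\kappa^{-d}$. This takes at most $M+drM=b$ moves. It gives a charged corridor on at most $n/r^d<1$ vertices. The current core is deep, so it contains a crossing of this empty corridor, which is absurd.

Hence $\nd(G)<(10\sigma+2)b$. We have $r\leq3n^{1/d}$, $\Lambda=12d^42^{d^2}\sigma$ and $\kappa^{2d}=(4000\Lambda\sigma)^{2d}(4n)^{2/d}$. So
\[
(10\sigma+2)b=O\big(\sigma d\,r^3\Lambda\kappa^{2d}\big)\leq\big(2^{d^2}\sigma\big)^{O(d)}n^{5/d}.\qedhere
\]
\end{proof}

\section{Consequences for model counting}\label{sec:cons}

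\subsection{$\twoCNF$ formulas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unsatisfiable formulas are recognized in polynomial time and compiled to $0$. Otherwise $G_F$ has at most $2n$ vertices and, by Lemma~\ref{lem:sep}, a separator system of size $2^{O(\sigma)}$. Theorem~\ref{thm:lb} gives $\nd(G_F)\leq(2^{d^2}\sigma)^{O(d)}n^{5/d}$ for every $d$. Now apply Theorem~\ref{thm:alg} and use $\log_2n\leq\sigma$.
\end{proof}

\begin{corollary}\label{cor:equiv}
For a class of satisfiable $\twoCNF$ formulas, with $n$ denoting the number of variables, the following are equivalent.
\begin{enumerate}
\item The formulas have $\DNNF$ of size $2^{n^{o(1)}}$.
\item Their conflict graphs have neighbor-depth $n^{o(1)}$.
\item The algorithm of Theorem~\ref{thm:alg} compiles them in time $2^{n^{o(1)}}$.
\item The formulas have $\decDNNF$ of size $2^{n^{o(1)}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
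If $\sigma=n^{o(1)}$, then $\nd(G_F)\leq n^{5/d+o(1)}$ for every fixed $d$. So the first item implies the second. The second implies the third by Theorem~\ref{thm:alg}. The remaining implications are immediate.
\end{proof}

Two choices of $d$ are worth recording. If the $\DNNF$ has quasi-polynomial size, then $d=\lceil(\log_2n)^{1/4}\rceil$ gives $\nd(G_F)\leq2^{O(\log^{3/4}n)}$. If $F$ needs $\decDNNF$ of size $2^{n^\alpha}$ for a fixed $0<\alpha\leq1$, then $d=\lceil10/\alpha\rceil$ shows that, for large $n$, it needs $\DNNF$ of size $2^{n^{\Omega(\alpha^2)}}$.

\subsection{Clauses of arbitrary width}

Let $F$ be a $\CNF$, and introduce a fresh variable $z_C$ for each clause $C$. Define
\[
F^{=}=\bigwedge_{C\in F}(z_C\leftrightarrow\neg C),\qquad F^{-}=\bigwedge_{C\in F}\ \bigwedge_{\ell\in C}(\neg z_C\vee\neg\ell).
\]
We call $F^{=}$ the \emph{clause indicator function} of $F$. The formula $F^-$ is a $\twoCNF$.

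\begin{theorem}\label{thm:sat}
One deterministic algorithm computes the number of models of any $\CNF$ $F$, and the largest number of simultaneously satisfiable clauses, with the following guarantee. Let $n$ be the number of variables plus the number of clauses. If $F^{=}$ or $F^{-}$ has a $\DNNF$ of size at most $2^\sigma$, where $\sigma\geq\max(2,\log_2n)$, then the running time is at most $\exp\big((2^{d^2}\sigma)^{O(d)}n^{5/d}\big)$ for every $d\geq1$.
\end{theorem}
\begin{proof}
The models of $F^-$ are the pairs made of an assignment $\tau$ of $\var(F)$ and a subset of the clauses falsified by $\tau$. They arise from the models of $F^=$ by turning some variables $z_C$ from $1$ to $0$. So replacing each positive input $z_C$ by the constant $1$ turns a $\DNNF$ for $F^=$ into one for $F^-$.

Compile $F^-$ with Theorem~\ref{thm:main}. Give each literal $z_C$ the weight $\lambda-1$, for an indeterminate $\lambda$, and all other literals the weight $1$. The weighted model count is $\sum_\tau\lambda^{f(\tau)}$, where $f(\tau)$ is the number of clauses falsified by $\tau$. Its constant term is the number of models of $F$. Its lowest exponent is the least number of falsified clauses.
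\end{proof}

The hypothesis is met by the usual structural algorithms. Capelli, Del Pia and Di Gregorio~\cite{CDD23} compile indicator functions of this kind for $\beta$-acyclic hypergraphs and for bounded incidence treewidth. We now check it for the framework of~\cite{STV15}.

Take a branch decomposition of the incidence graph of $F$. For a node $a$, let $X_a$ and $F_a$ be the variables and the clauses below $a$. An \emph{outgoing set} of $a$ is the set of clauses outside $F_a$ satisfied by some assignment of $X_a$. An \emph{incoming set} is the set of clauses of $F_a$ satisfied by some assignment of the other variables. The decomposition has \emph{PS-width} at most $p$ if each node has at most $p$ sets of each kind.

\begin{lemma}
If $F$ has a decomposition of PS-width $p$, then $F^=$ has a $\DNNF$ of size $O(p^3n)$.
\end{lemma}
\begin{proof}
This is the construction of~\cite{BovaCMS15} with different leaves. For an outgoing set $S$ and an incoming set $S'$ of $a$, we build a gate $[a,S,S']$ on $X_a\cup\{z_C\mid C\in F_a\}$. It states that the assignment of $X_a$ has outgoing set $S$, and that $z_C=1$ exactly for the clauses of $F_a\setminus S'$ that this assignment does not satisfy. At a leaf, the gate is a literal or a constant. If $a$ has children $a_1$ and $a_2$, it is the disjunction of
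\[
[a_1,S_1,(S'\cup S_2)\cap F_{a_1}]\wedge[a_2,S_2,(S'\cup S_1)\cap F_{a_2}]
\]
over the outgoing sets $S_1,S_2$ of the children with $(S_1\cup S_2)\setminus F_a=S$. The gate of the root with $S=S'=\emptyset$ computes $F^=$.
\end{proof}

So exhaustive DPLL on $F^-$ counts the models of $F$ in time $2^{n^{o(1)}}$ whenever $F$ has a decomposition of PS-width $2^{n^{o(1)}}$. The decomposition does not have to be known.

\subsection{Independent sets}

An \emph{MWIS-circuit} of a graph $G$ is a $(\max,+)$-circuit, whose inputs are the vertex weights and the constant $0$, that outputs the maximum weight of an independent set for all real weights. These circuits model pure dynamic programming~\cite{Korhonen21}.

\begin{corollary}
Let $G$ be an $n$-vertex graph with an MWIS-circuit of size at most $2^\sigma$, where $\sigma\geq\max(2,\log_2n)$. Then $\nd(G)\leq(2^{d^2}\sigma)^{O(d)}n^{5/d}$ for every $d\geq1$. Given only $G$, its independent sets can be counted in time $\exp\big((2^{d^2}\sigma)^{O(d)}n^{5/d}\big)$.
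\end{corollary}
\begin{proof}
The monomials of an MWIS-circuit are multilinear, and they are exactly the independent sets~\cite[Section 2.2]{Korhonen21}. Replace $+$ by $\wedge$, $\max$ by $\vee$ and $0$ by true. At each input of a $\vee$-gate, conjoin $\neg v$ for every variable $v$ that occurs below the gate but not below that input. The result is a $\DNNF$ of size $2^{O(\sigma)}$ for $F=\bigwedge_{uv\in E}(\neg u\vee\neg v)$. The positive literals induce a copy of $G$ in $G_F$, so $\nd(G)\leq\nd(G_F)$. Both claims now follow from Theorem~\ref{thm:main} and its proof.
\end{proof}

Thus, on every graph class where pure dynamic programming \emph{optimizes} in time $2^{n^{o(1)}}$, plain branching \emph{counts} in time $2^{n^{o(1)}}$. This holds even if the dynamic program generates the same solution many times.

\section{Discussion}\label{sec:disc}

Our simulation excludes exponential separations, but it is neither polynomial nor quasi-polynomial. Also, for wide clauses it runs DPLL on $F^-$ and not on $F$. It therefore does not provide the polynomial size $\decDNNF$ for $F$ that Capelli~\cite{Capelli17} asked about. It does provide a single DPLL algorithm for all classes whose indicator functions can be compiled.

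The main open question is whether $\nd(G)\leq\sigma^{O(1)}$ in Theorem~\ref{thm:lb}. This would make $\DNNF$ and exhaustive DPLL quasi-polynomially equivalent on $\twoCNF$ formulas. The loss comes from the factor $\kappa$ paid at each use of Lemma~\ref{lem:narrow}. That factor has to exceed $\sigma$ in our argument, because one separator may meet more than $\sigma$ paths without being hit.

A second question concerns algorithms that build no circuit. Corollary~\ref{cor:equiv} locates the frontier of knowledge compilation for $\twoCNF$ formulas. Is weighted counting of independent sets hard on every hereditary graph class of neighbor-depth $n^{\Omega(1)}$? If so, the same parameter would locate the frontier of tractability for these classes.

\begin{thebibliography}{99}

\bibitem{ACMS20} A.~Amarilli, F.~Capelli, M.~Monet and P.~Senellart. Connecting knowledge compilation classes and width parameters. \emph{Theory of Computing Systems} 64, 2020.

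\bibitem{BDGH25} M.~Bannach, E.~D.~Demaine, T.~Gomez and M.~Hecher. A novel reduction from \#SAT to \#2SAT based on symmetry: Simply drop the large clauses. Preprint, 2025.

\bibitem{BeameLRS13} P.~Beame, J.~Li, S.~Roy and D.~Suciu. Lower bounds for exact model counting and applications in probabilistic databases. \emph{UAI}, 2013. arXiv:1309.6815.

\bibitem{BKR23} B.~Bergougnoux, T.~Korhonen and I.~Razgon. New width parameters for independent set: One-sided-mim-width and neighbor-depth. \emph{WG}, 2023. arXiv:2302.10643.

\bibitem{BovaCMS15} S.~Bova, F.~Capelli, S.~Mengel and F.~Slivovsky. On compiling CNFs into structured deterministic DNNFs. \emph{SAT}, 2015.

\bibitem{BovaCMS16} S.~Bova, F.~Capelli, S.~Mengel and F.~Slivovsky. Knowledge compilation meets communication complexity. \emph{IJCAI}, 2016.

\bibitem{Capelli17} F.~Capelli. Understanding the complexity of \#SAT using knowledge compilation. \emph{LICS}, 2017. arXiv:1701.01461.

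\bibitem{CDD23} F.~Capelli, A.~Del Pia and S.~Di Gregorio. A knowledge compilation take on binary polynomial optimization. arXiv:2311.00149.

\bibitem{CAL25} M.~Chudnovsky, Ajaykrishnan E~S and D.~Lokshtanov. (Treewidth, clique)-boundedness and poly-logarithmic tree-independence. arXiv:2510.15074.

\bibitem{CCAL26} M.~Chudnovsky, J.~Codsi, Ajaykrishnan E~S and D.~Lokshtanov. Induced minors and coarse tree decompositions. arXiv:2603.11379.

\bibitem{Darwiche01} A.~Darwiche. Decomposable negation normal form. \emph{Journal of the ACM} 48, 2001.

\bibitem{EH89} A.~Ehrenfeucht and D.~Haussler. Learning decision trees from random examples. \emph{Information and Computation} 82, 1989.

\bibitem{ES73} P.~Erd\H{o}s and J.~L.~Selfridge. On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A} 14, 1973.

\bibitem{GL20} P.~Gartland and D.~Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. \emph{FOCS}, 2020.

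\bibitem{HuangD07} J.~Huang and A.~Darwiche. The language of search. \emph{Journal of Artificial Intelligence Research} 29, 2007.

\bibitem{Iwama89} K.~Iwama. CNF satisfiability test by counting and polynomial average time. \emph{SIAM Journal on Computing} 18, 1989.

\bibitem{Korhonen21} T.~Korhonen. Lower bounds on dynamic programming for maximum weight independent set. \emph{ICALP}, 2021. arXiv:2102.06901.

\bibitem{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM} 46, 1999.

\bibitem{STV15} S.~H.~S{\ae}ther, J.~A.~Telle and M.~Vatshelle. Solving \#SAT and MaxSAT by dynamic programming. \emph{Journal of Artificial Intelligence Research} 54, 2015.

\end{thebibliography}

\end{document}
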